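\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lp}{\mathcal{L}^{+}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Global stability of lattice dynamical systems with fractional noise under almost every force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cooperative lattice systems on $\Z$ with a dissipative, possibly multistable, nonlinearity, driven by fractional Brownian motions with any Hurst parameter $H\in(0,1)$. We construct the random dynamical system and prove that its attractor is a single point for almost every time--independent force with i.i.d.\ Gaussian components, however small their variance. No condition relates the coupling, the nonlinearity and the noise intensity, and for diffusive coupling one noisy site suffices. Long--range couplings with decay exponent above $3/2$ are allowed, and so is nonlinear multiplicative noise when the coupling saturates. This extends the one--dimensional Aizenman--Wehr theorem to dynamics that are neither reversible nor Markovian. For strong additive noise and a bounded reaction term, we also obtain exponential stability under every force.
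\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{Global stability of lattice systems}{Global stability of lattice systems}

\section{Introduction}
Chains of coupled differential equations describe excitable tissue, arrays of reactors and cellular neural networks \cite{CY,Kee}. In these applications the individual units usually have several stable states. The chain can then store a great deal of information: fronts fail to propagate, and stable patterns exist in abundance \cite{Kee}. A basic question is whether noise erases this information.

\vskip0.1in

Our model case is the stochastic lattice dynamical system (SLDS)
\begin{equation}\label{model}
du_i=\big(\nu(u_{i-1}-2u_i+u_{i+1})+F_i(u_i)+g_i\big)\,dt+\sigma_i\,dB_i^H(t),\qquad i\in\Z .
\end{equation}
Here $\nu>0$, the $F_i$ are dissipative reaction terms such as $F_i(r)=r-r^3$, and $g=(g_i)$ is a time--independent force. The sequence $\sigma=(\sigma_i)$ is bounded, and the $B_i^H$ are independent fractional Brownian motions (fBms) with Hurst parameter $H\in(0,1)$. We do not ask $\sigma$ to be summable.

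\vskip0.1in

The theory of random dynamical systems (RDSs) \cite{Arn} provides the language for this question. Random attractors for SLDSs were constructed in \cite{BLL,HSZ}; see \cite{ZFH} for recent results with rough noise. Bessaih, Garrido-Atienza, Han and Schmalfu{\ss} \cite{BGHS} obtained an RDS for nonlinear fractional noise with $H>1/2$ and $\sigma\in\ell^2$, and proved that the trivial solution is locally exponentially stable. Global stability means that the attractor is a single random point. For infinite lattices with fractional noise it has been proved, as far as we know, only when the drift is contracting, as in \cite{Gu}, which excludes multistability.

Much more is known in finite dimension. There we have unique ergodicity \cite{Hai}, and weak synchronization for strong noise \cite{BV}. General criteria for order--preserving RDSs \cite{CS,FGS} deduce synchronization from uniqueness or mixing of the stationary law. On an infinite lattice that hypothesis is the heart of the problem, because it rules out a phase transition.

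\vskip0.1in

Our aim is to prove global stability without any contraction or smallness condition. Let the $g_i$ be i.i.d.\ centered Gaussian variables of variance $\eps^2$, sampled once and then kept fixed. Theorem \ref{main} and Corollary \ref{cor} show the following.

\begin{quote}
{\em For all $H\in(0,1)$, $\nu>0$, $\eps>0$ and every bounded $\sigma\neq0$, and for almost every force $g$, system (\ref{model}) has exactly one stationary solution. It attracts all tempered sets of initial data.}
\end{quote}

The theorem holds for general cooperative drifts, which need not be gradients, symmetric or translation invariant. The interaction of sites at distance $k$ may decay as slowly as $k^{-\alpha}$ with $\alpha>3/2$, and $\alpha=3/2$ is allowed when $\eps$ exceeds an explicit constant. Nonlinear noise coefficients $\sigma_ih_i(u_i)$ are covered when the coupling saturates at large amplitudes.

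\vskip0.1in

The proof compares the greatest and the least complete solution. Their difference is bounded by a deterministic constant. Hence the influence of the exterior of a finite interval can be offset, for all times at once, by a fixed change of the force inside the interval. A single push of the noise in the remote past raises the least solution above the greatest one on this interval, and the changed force preserves this order from then on. Both modifications are Cameron--Martin shifts. They become invisible when we send first the time of the push, and then the endpoints of the interval, to infinity. So the two solutions have the same law, and since they are ordered, they coincide.

\vskip0.1in

The idea that a weak frozen random field removes phase coexistence in low dimension is due to Imry and Ma \cite{IM}. Aizenman and Wehr \cite{AW} proved it for Gibbs states; see \cite{DHP} for quantitative versions. We borrow from them the plan of balancing a boundary effect against fluctuations of the field. The exponent $3/2$ is also theirs, and it is sharp for the random field Ising chain \cite{COP,DHM}. Their proof rests on the free energy, for which there is no substitute when $H\ne1/2$, or when $H=1/2$ and the dynamics is not reversible. The comparison described above takes its place.

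Square--summable boundary influences play a related role in the uniqueness theory of $g$--measures \cite{JO}. Our treatment of the borderline decay uses the second moment computation of multiplicative chaos \cite{Kah}. For non--reversible Markov dynamics without disorder, the closest results we know are Gray's theorem on attractive nearest neighbor spin systems \cite{Gray} and the perturbative theorem of \cite{CDR}.

\vskip0.1in

Two limitations should be stated. First, we do not decide whether a prescribed force, such as $g=0$, is exceptional for (\ref{model}) when the noise is weak. Exceptional forces do occur in our class of systems (Example \ref{ex}), and we exclude them for strong noise and bounded reaction terms (Theorem \ref{strong}). Second, we do not treat nonlinear noise combined with unsaturated diffusive coupling.

\vskip0.1in

Section \ref{s2} introduces the phase space and the noise. Section \ref{s3} constructs the RDS and its extremal solutions. The main theorem is proved in Section \ref{s4}, and Section \ref{s5} deals with strong noise. Two auxiliary lemmas are collected in the appendix.

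\section{Preliminaries}\label{s2}
Sequences in $\R^\Z$ are ordered coordinatewise, and $v^+$ and $|v|$ are taken coordinatewise as well. We write $\one$ for the constant sequence $1$ and $\mathbf e_i$ for the unit vectors.

Fix $\lambda>0$ and numbers $\kappa_k\ge0$, $k\ge1$, which will bound the interaction of sites at distance $k$. We set $T_m=\sum_{k\ge m}\kappa_k$ and $\bar\kappa=2T_1$, and assume throughout that
\begin{equation}\label{range}
a:=\limsup_{m\to\infty}\sqrt m\,T_m<\infty .
\end{equation}
We have $a=0$ if the range is finite, or if $\kappa_k=O(k^{-\alpha})$ with $\alpha>3/2$. Summation by parts shows that $\sum_k\kappa_kk^{1/4}<\infty$. Choose $M\ge\max\{1,1/(2\lambda)\}$ with $2\sum_k\kappa_kk^{1/4}\le\lambda M^{1/8}/4$, and put
$$W_i=(M+|i|)^{1/4},\qquad E_i(t)=(M+|i|+|t|)^{1/8},\qquad \|v\|=\sup_{i\in\Z}\frac{|v_i|}{W_i}.$$
Our phase space is the separable Banach space
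$$X=\{v\in\R^\Z:\ v_i/W_i\to0\ \mbox{as }|i|\to\infty\}.$$
A set of sequences dominated by a fixed multiple of $E(0)$ is relatively compact in $X$. On such a set, coordinatewise convergence implies convergence in norm.

We shall use the subadditive, positively homogeneous operator
$$(\Lp w)_i=\sum_{j\ne i}\kappa_{|i-j|}(w_j-w_i)^+ .$$
Both $|W_j-W_i|$ and $|E_j(t)-E_i(t)|$ are at most $|i-j|^{1/4}$. So the choice of $M$ gives
\begin{equation}\label{weights}
\Lp W\le\tfrac\lambda4W,\qquad \Lp E\le\tfrac\lambda4E,\qquad |\dot E|\le\tfrac\lambda4E .
\end{equation}

We turn to the noise. Let $\Omega$ be the vector space of families $\omega=(\omega_i)_{i\in\Z}$ of continuous functions on $\R$ such that $\omega(0)=0$ and
$$\sup_{i\in\Z,\ t\in\R,\ |r|\le1}\frac{|\omega_i(t+r)-\omega_i(t)|}{\sqrt{\log(e+|i|+|t|)}}<\infty .$$
It carries the $\sigma$--algebra generated by the evaluations, and it is invariant under the shifts $\theta_t\omega=\omega(\cdot+t)-\omega(t)$. We write $\omega\preceq\omega'$ if every coordinate of $\omega'-\omega$ is $C^1$ and nondecreasing.

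Let $\mathcal G$ be the space of forces $g$ with $\sup_i|g_i|/\sqrt{\log(e+|i|)}<\infty$. It contains almost every i.i.d.\ Gaussian sequence. Fix $H\in(0,1)$, a bounded sequence $\sigma$, and independent two--sided fBms $B^H_i$. For $g\in\mathcal G$ let $P_g$ be the law of
\begin{equation}\label{driver}
\omega_i(t)=\sigma_iB_i^H(t)+g_it,\qquad i\in\Z,
\end{equation}
and let $\E_g$ be the corresponding expectation. By Fernique's theorem and the Borel--Cantelli lemma, $P_g$ is a probability measure on $\Omega$. It is invariant under $\theta$ because the increments are stationary. For $\omega\in\Omega$ the function
$$z_i(t)=z_i(\omega,t)=\int_{-\infty}^te^{-(t-r)}\big(\omega_i(t)-\omega_i(r)\big)\,dr$$
solves $dz_i=-z_i\,dt+d\omega_i$ and satisfies
\begin{equation}\label{zbound}
|z_i(t)|\le C(\omega)\sqrt{\log(e+|i|+|t|)} .
\end{equation}
In particular $z\in C(\R;X)$.

Finally we recall a consequence of the harmonizable representation of the fBm \cite[Section 7.2]{ST}. The Cameron--Martin space of the two--sided fBm embeds isometrically in $L^2(\R,c_H|\xi|^{2H-1}d\xi)$. It contains $\psi(t)=\int_0^t\chi$ for every $\chi\in C_c^\infty(\R)$, and $\psi$ is mapped to the Fourier transform $\hat\chi$. Since $\theta_n\psi$ is mapped to $e^{in\xi}\hat\chi$, the Riemann--Lebesgue lemma gives the next statement.

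\begin{lemma}\label{weaknull}
For such $\psi$, the paths $\theta_n\psi$ all have the same Cameron--Martin norm, and they converge weakly to zero as $n\to\infty$.
\end{lemma}

\section{Cooperative lattice equations driven by fractional Brownian motions}\label{s3}
We consider the system
\begin{equation}\label{eq}
dv_i=b_i(v)\,dt+d\omega_i(t),\qquad i\in\Z .
\end{equation}
A solution on an interval is a continuous $X$--valued function that satisfies each equation in integrated form. The drift is subject to the following assumptions, with positive constants $L,C_0,C_1$ independent of $i$.
\begin{itemize}
\item[{\bf(A1)}] Each $b_i:X\to\R$ is continuous. If $v_i=v_i'$, then
$$b_i(v)-b_i(v')\le\sum_{j\ne i}\kappa_{|i-j|}(v_j-v_j')^+ .$$
\item[{\bf(A2)}] For $v\in X$ and $s\ge0$ we have $b_i(v+s\one)-b_i(v)\le\min\{Ls,\ C_0-\lambda s\}$.
\item[{\bf(A3)}] For $s\in\R$ we have $|b_i(s\mathbf e_i)|\le C_1e^{C_1|s|}$.
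\end{itemize}
Condition {\bf(A1)} implies that $b_i$ is nondecreasing in $v_j$ for $j\ne i$. Condition {\bf(A2)} requires dissipation only at large distances. We put
$$K=C_0/\lambda .$$

Two families of examples are of interest. In both, $(\nu_k)$ is a nonnegative sequence whose tails satisfy (\ref{range}), and $|F_i(r)|\le C(1+|r|^p)$ for some $C$ and $p$. The first family has diffusive coupling and contains (\ref{model}):
\begin{equation}\label{diff}
du_i=\Big(\sum_{j\ne i}\nu_{|i-j|}(u_j-u_i)+F_i(u_i)+g_i\Big)dt+\sigma_i\,dB_i^H .
\end{equation}
Here the $F_i$ are continuous, and $F_i(r+s)-F_i(r)\le\min\{Ls,C_0-\lambda s\}$ for $s\ge0$. This allows any polynomial of odd degree with negative leading coefficient. It also allows $F_i(r)=-\lambda r+f_i(r)$ with $f_i$ uniformly bounded and uniformly Lipschitz.

The second family has saturating coupling and nonlinear noise:
\begin{equation}\label{sat}
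du_i=\Big(\sum_{j\ne i}\nu_{|i-j|}S(u_j)+F_i(u_i)\Big)dt+h_i(u_i)\big(\sigma_i\,dB_i^H+g_i\,dt\big).
\end{equation}
We assume that $S\in C^1$ is nondecreasing and constant near $\pm\infty$. We assume that $h_i\in C^2$ satisfies $h_i\ge c>0$ and $h_i(0)+|h_i'|\le C$. Finally, $F_i\in C^1$, and $F_i'-F_ih_i'/h_i$ is bounded above and tends to $-\infty$ at $\pm\infty$, uniformly in $i$. An example is $F_i(r)=r-r^3$ with $h_i(r)=\sqrt{1+r^2}$.

We read (\ref{sat}) as the equation for $v_i=\int_0^{u_i}dr/h_i(r)$ given by the ordinary chain rule, as in \cite{Doss}. This is equivalent to the Young equation for $H>1/2$, and to the Stratonovich equation for $H=1/2$.

\begin{lemma}\label{examples}
Systems (\ref{diff}) and (\ref{sat}) are of the form (\ref{eq}), (\ref{driver}). They satisfy {\bf(A1)}--{\bf(A3)} with $\kappa_k$ a constant multiple of $\nu_k$.
\end{lemma}
\begin{proof}
For (\ref{diff}) this is immediate, with $v=u$ and $\kappa_k=\nu_k$. For (\ref{sat}) the map $u_i\mapsto v_i$ is a diffeomorphism of $\R$ with $c|v_i|\le|u_i|\le C'e^{C'|v_i|}$, and
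$$b_i(v)=\frac1{h_i(u_i)}\Big(\sum_{j\ne i}\nu_{|i-j|}S(u_j)+F_i(u_i)\Big).$$
This gives {\bf(A3)}. Since $S'$ has compact support, the derivative $\partial_jb_i=\nu_{|i-j|}S'(u_j)h_j(u_j)/h_i(u_i)$ lies in $[0,C'\nu_{|i-j|}]$ for $j\ne i$. This gives {\bf(A1)}. The derivative of $b_i$ in the direction $\one$ is at most $C'+(F_i'-F_ih_i'/h_i)(u_i)$. So it is at most some $L$ everywhere, and at most $-\lambda$ when $|v_i|$ exceeds some $R$. Integration gives {\bf(A2)} with $C_0=2R(L+\lambda)$.
\end{proof}

\medskip

From now on {\bf(A1)}--{\bf(A3)} are in force. They imply
\begin{equation}\label{growth}
|b_i(v)|\le C_1e^{C_1|v_i|}+\sum_{j\ne i}\kappa_{|i-j|}|v_j| .
\end{equation}
Let $w=v-v'$ and suppose that $w_i\ge0$. Passing from $v'$ to $v$ through $v'+w_i\one$, we obtain the basic inequality
\begin{equation}\label{basic}
b_i(v)-b_i(v')\le(\Lp w)_i+\min\{Lw_i,\ C_0-\lambda w_i\}.
\end{equation}

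\begin{lemma}\label{comp}
Let $\omega\preceq\omega'$, and let $v,v'$ be solutions on $[s,t]$ driven by $\omega,\omega'$. Then
\begin{align}
\|(v-v')^+(t)\|&\le e^{(L+\lambda/2)(t-s)}\|(v-v')^+(s)\|,\label{c1}\\
\|(v-v'-K\one)^+(t)\|&\le e^{-\lambda(t-s)/2}\|(v-v'-K\one)^+(s)\|.\label{c2}
\end{align}
Moreover, there is a finite measurable $\rho_0(\omega)$ such that for $\rho\ge\rho_0(\omega)$
\begin{equation}\label{c3}
\|(|v-z|-\rho E)^+(t)\|\le e^{-\lambda(t-s)/2}\|(|v-z|-\rho E)^+(s)\| .
\end{equation}
\end{lemma}
\begin{proof}
The coordinates of $w=v-v'$ are $C^1$, and $\dot w_i\le b_i(v)-b_i(v')$. By (\ref{basic}), the maximum principle of Lemma \ref{maxp} applies to $w$ with $c=L$, and to $w-K\one$ with $c=-\lambda$. This proves (\ref{c1}) and (\ref{c2}).

Put $\xi_i(t)=|b_i(z(t))+z_i(t)|$. By (\ref{zbound}) and (\ref{growth}),
$$\rho_0(\omega):=\frac2\lambda\sup_{i,t}\frac{C_0+\xi_i(t)}{E_i(t)}<\infty .$$
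Let $y$ be either $v-z$ or $z-v$. Since $(v_i-z_i)^{\displaystyle\cdot}=b_i(v)+z_i$, inequality (\ref{basic}) shows that wherever $y_i>0$,
$$\dot y_i\le(\Lp y)_i-\lambda y_i+C_0+\xi_i\le(\Lp y)_i-\lambda y_i+\tfrac\lambda2\rho E_i .$$
By (\ref{weights}), the function $w=y-\rho E$ then satisfies $\dot w_i\le(\Lp w)_i-\lambda w_i$ wherever $w_i>0$. Lemma \ref{maxp} gives (\ref{c3}).
\end{proof}

\begin{theorem}\label{rds}
For all $\omega\in\Omega$, $s\in\R$ and $x\in X$, equation (\ref{eq}) has a unique solution on $[s,\infty)$ with $v(s)=x$. Taking $s=0$ and $\varphi(t,\omega,x)=v(t)$ defines a continuous, order--preserving RDS on $X$ over $(\Omega,P_g,\theta)$, for every $g\in\mathcal G$.
\end{theorem}
\begin{proof}
Uniqueness, order preservation and Lipschitz dependence on $x$ follow from (\ref{c1}).

For existence, first let $x$ have finite support, and choose $\rho\ge\rho_0(\omega)$ with $|x-z(s)|\le\rho E(s)$. Set $y_i^n=0$ for $|i|>n$. For $|i|\le n$ solve
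$$\dot y^n_i=b_i(y^n+z)+z_i,\qquad y_i^n(s)=x_i-z_i(s).$$
Peano's theorem gives a local solution. The proofs of (\ref{c1}) and (\ref{c3}) apply to this finite system, so its solution is unique, global, and bounded by $\rho E$. By (\ref{growth}), each $\dot y_i^n$ is locally bounded, uniformly in $n$. Hence $(y^n)$ is relatively compact in $C([s,T];X)$ for every $T$. If $y$ is a limit point, then $y+z$ solves (\ref{eq}) by dominated convergence. By uniqueness the whole sequence converges.

Each $y^n$ depends continuously on $z\in C([s,T];X)$, so the solution is measurable in $\omega$. A general $x\in X$ is reached by density and (\ref{c1}). Thus $\varphi$ is measurable in $\omega$ and continuous in $(t,x)$, and therefore jointly measurable. Uniqueness gives the cocycle property $\varphi(t+s,\omega,x)=\varphi(t,\theta_s\omega,\varphi(s,\omega,x))$.
\end{proof}

\medskip

We call a solution on $\R$ {\em tempered} if $e^{\lambda t/2}\|v(t)\|\to0$ as $t\to-\infty$. The next theorem constructs the extremal tempered solutions by the usual monotone scheme \cite{Chu}.

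\begin{theorem}\label{ext}
For every $\omega\in\Omega$ there are a least tempered solution $\underline v(\omega,\cdot)$ and a greatest one $\overline v(\omega,\cdot)$. They are measurable in $\omega$ and have the following properties.

a) $\overline v(\theta_s\omega,t)=\overline v(\omega,t+s)$, and likewise for $\underline v$.

b) If $\omega\preceq\omega'$, then $\underline v(\omega,\cdot)\le\underline v(\omega',\cdot)$ and $\overline v(\omega,\cdot)\le\underline v(\omega',\cdot)+K\one$.

c) If $\underline v(\omega,0)=\overline v(\omega,0)$ and $e^{-\lambda t/2}r(t)\to0$ as $t\to\infty$, then
$$\lim_{t\to\infty}\ \sup_{\|x\|\le r(t)}\|\varphi(t,\theta_{-t}\omega,x)-\overline v(\omega,0)\|=0 .$$
\end{theorem}
\begin{proof}
Fix $\rho\ge\rho_0(\omega)$. Letting $s\to-\infty$ in (\ref{c3}), we see that every tempered solution satisfies $|v-z|\le\rho E$ on $\R$.

Let $\overline V^n$ and $\underline V^n$ be the solutions starting at time $-n$ from $z(-n)+\rho E(-n)$ and $z(-n)-\rho E(-n)$. By (\ref{c3}) they stay between $z-\rho E$ and $z+\rho E$. So by (\ref{c1}), $\overline V^n$ decreases in $n$, $\underline V^n$ increases in $n$, and every tempered solution lies between them. The limits $\overline v$ and $\underline v$ exist in $X$, and they are tempered solutions by dominated convergence. They are therefore extremal and do not depend on $\rho$. The choice $\rho=\rho_0(\omega)$ shows that they are measurable, and extremality gives a).

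For b), take $\rho$ so large that $\underline v(\omega',\cdot)\ge z(\omega,\cdot)-\rho E$. Then $\underline V^n\le\underline v(\omega',\cdot)$ by (\ref{c1}), which gives the first inequality. The second follows from (\ref{c2}) as $s\to-\infty$.

For c), let $v$ start at time $-t$ from $x$, where $\|x\|\le r(t)$. For fixed $n<t$, (\ref{c3}) gives
$$\|(v(-n)-\overline V^n(-n))^+\|\le e^{-\lambda(t-n)/2}\big(r(t)+\|z(-t)\|\big),$$
and this tends to zero as $t\to\infty$. By (\ref{c1}), $\|(v(0)-\overline V^n(0))^+\|\to0$ uniformly in $x$. In the same way $\|(\underline V^n(0)-v(0))^+\|\to0$. It remains to let $n\to\infty$.
\end{proof}

\section{Global stability for almost every force}\label{s4}
In view of Theorem \ref{ext}, we have to show that the measurable, $\theta$--invariant set
$$\Omega^*=\{\omega\in\Omega:\ \underline v(\omega,t)=\overline v(\omega,t)\ \mbox{for all }t\in\R\}$$
has full measure. On $\Omega^*$ we write $v^*(\omega)=\overline v(\omega,0)$.

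For this, the noise must be able to reach every site. We say that a site $j$ {\em acts on} a site $i\ne j$ if there is $\gamma>0$ such that $b_i(v+s\mathbf e_j)\ge b_i(v)+\gamma s$ for all $v\in X$ and $s\ge0$. We add one assumption.
\begin{itemize}
\item[{\bf(A4)}] For each $i\in\Z$ there are $l\ge0$ and sites $i_0,\dots,i_l=i$ such that $\sigma_{i_0}\neq0$ and each of these sites acts on the next one.
\end{itemize}
This holds whenever all $\sigma_i$ are nonzero. For (\ref{diff}) with $\nu_1>0$, it holds as soon as one $\sigma_i$ is nonzero.

For a finite set $\Lambda\subset\Z$ we define a finitely supported force $k^\Lambda$ by
\begin{equation}\label{k}
k^\Lambda_i=K\sum_{j\notin\Lambda}\kappa_{|i-j|}\quad(i\in\Lambda),\qquad k_i^\Lambda=0\quad(i\notin\Lambda).
\end{equation}
The first lemma says that this force shields $\Lambda$ from its exterior.

\begin{lemma}\label{shield}
Let $\omega\preceq\omega'$, and suppose that $(\omega'-\omega)^{\displaystyle\cdot}\ge k^\Lambda$ at all times. If $\overline v(\omega,s)\le\underline v(\omega',s)$ on $\Lambda$, then $\overline v(\omega,t)\le\underline v(\omega',t)$ on $\Lambda$ for all $t\ge s$.
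\end{lemma}
\begin{proof}
Let $w=\overline v(\omega,\cdot)-\underline v(\omega',\cdot)$. By Theorem \ref{ext} b) we have $w\le K\one$ at all times. If $i\in\Lambda$ and $w_i>0$, then (\ref{basic}) gives
\begin{align*}
\dot w_i&\le\sum_{j\in\Lambda\setminus\{i\}}\kappa_{|i-j|}(w_j-w_i)^++K\sum_{j\notin\Lambda}\kappa_{|i-j|}+Lw_i-k_i^\Lambda\\
&\le\big(\Lp(w1_\Lambda)\big)_i+Lw_i .
\end{align*}
Now apply Lemma \ref{maxp} to $w1_\Lambda$.
\end{proof}

\medskip

The second lemma produces the order that Lemma \ref{shield} preserves. Given $\Lambda$, use {\bf(A4)} to choose a finite set $\Sigma$ of sites with $\sigma_i\ne0$ from which all of $\Lambda$ can be reached. Fix a nonnegative $\chi\in C_c^\infty(\R)$ with $\chi\ge1$ on $[-1,0]$, and define $\psi\in\Omega$ by
$$\psi_i(t)=1_\Sigma(i)\int_0^t\chi(r)\,dr .$$

\begin{lemma}\label{push}
For every $\omega\in\Omega$ and all sufficiently large $A$,
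$$\underline v(\omega+A\psi,0)\ge\overline v(\omega,0)\quad\mbox{on }\Lambda .$$
\end{lemma}
\begin{proof}
Put $u=\underline v(\omega,\cdot)$ and $D=\underline v(\omega+A\psi,\cdot)-u$. Then $D\ge0$ by Theorem \ref{ext} b). Call a site $i$ {\em good} if $\min_{[-\delta,0]}D_i\to\infty$ as $A\to\infty$, for every $\delta\in(0,1)$. Since $\overline v\le u+K\one$, it suffices to prove that the sites of $\Lambda$ are good. By the choice of $\Sigma$, it is enough to show that $i$ is good in two cases: when $i\in\Sigma$, and when a good site $j$ acts on $i$.

Fix $c>0$ and $0<\delta<\delta'<1$. By continuity, $|b_i(u(t)+s\mathbf e_i)-b_i(u(t))|$ is bounded by some $C$ for $t\in[-1,0]$ and $s\in[0,c]$. This constant does not depend on $A$. We have
$$\dot D_i=b_i(u+D)-b_i(u)+A\dot\psi_i ,$$
and $b_i$ is nondecreasing in the coordinates other than $i$. So at the times of $[-\delta',0]$ at which $D_i\le c$, we get $\dot D_i\ge A-C$ in the first case, and $\dot D_i\ge\gamma D_j-C$ in the second. For large $A$ these lower bounds exceed $c/(\delta'-\delta)$ throughout $[-\delta',0]$. Then $D_i$ cannot cross the level $c$ downwards, and it reaches this level by time $-\delta$ because $D_i(-\delta')\ge0$. Hence $D_i\ge c$ on $[-\delta,0]$.
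\end{proof}

\medskip

We combine the two lemmas into an inequality from which the time variable has disappeared. For $i\in\Z$ and $g\in\mathcal G$, let
$$\overline m_i(g)=\E_g\arctan\overline v_i(\omega,0),\qquad \underline m_i(g)=\E_g\arctan\underline v_i(\omega,0).$$
These functions are bounded, and they are measurable in $g$ by Fubini's theorem.

\begin{proposition}\label{key}
Assume {\bf(A1)}--{\bf(A4)}. For every $g\in\mathcal G$, every finite $\Lambda$ and every $i\in\Lambda$,
$$\underline m_i(g)\le\overline m_i(g)\le\underline m_i(g+k^\Lambda).$$
\end{proposition}
\begin{proof}
Only the second inequality needs proof. Let $G_A$ be the set of $\omega$ for which the inequality of Lemma \ref{push} holds. Then $P_g(G_A)\to1$ as $A\to\infty$. For $n\ge1$ put
$$\omega'(t)=\omega(t)+k^\Lambda t+A\,\theta_n\psi(t).$$
Suppose that $\theta_{-n}\omega\in G_A$. By Theorem \ref{ext} a) and b), on $\Lambda$ we have
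\begin{align*}
\overline v(\omega,-n)=\overline v(\theta_{-n}\omega,0)&\le\underline v(\theta_{-n}\omega+A\psi,0)\\
&=\underline v(\omega+A\theta_n\psi,-n)\le\underline v(\omega',-n).
\end{align*}
Lemma \ref{shield} then gives $\overline v_i(\omega,0)\le\underline v_i(\omega',0)$. The measure $P_g$ is $\theta$--invariant, and adding $k^\Lambda t$ transforms it into $P_{g+k^\Lambda}$. Therefore
$$\overline m_i(g)\le\E_{g+k^\Lambda}\arctan\underline v_i(\omega+A\theta_n\psi,0)+\pi P_g(\Omega\setminus G_A).$$
Adding $A\theta_n\psi$ to $\omega$ amounts to shifting $B_j^H$ by $A\sigma_j^{-1}\theta_n\psi_j$ for the finitely many $j\in\Sigma$. By Lemma \ref{weaknull}, these shifts are bounded and tend weakly to zero in the Cameron--Martin space. By Lemma \ref{gauss}, the expectation on the right thus tends to $\underline m_i(g+k^\Lambda)$ as $n\to\infty$. Finally let $A\to\infty$.
\end{proof}

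\medskip

It remains to average over the force. Recall the constant $a$ from (\ref{range}), and that $a=0$ for finite range and for decay exponents above $3/2$. In those cases every $\eps>0$ is admissible in our main result.

\begin{theorem}\label{main}
Assume {\bf(A1)}--{\bf(A4)} and let $H\in(0,1)$. Let the $g_i$ be independent centered Gaussian variables with standard deviation $\eps>3Ka$. Then for almost every $g$ we have $P_g(\Omega^*)=1$, and the following statements hold.

a) For all $\omega\in\Omega^*$ and $t\ge0$ we have $\varphi(t,\omega,v^*(\omega))=v^*(\theta_t\omega)$. Whenever $e^{-\lambda t/2}r(t)\to0$,
$$\lim_{t\to\infty}\ \sup_{\|x\|\le r(t)}\|\varphi(t,\theta_{-t}\omega,x)-v^*(\omega)\|=0 .$$
Thus the single point $v^*(\omega)$ is the random attractor for tempered sets.

b) For every $r>0$, $\sup_{\|x\|\le r}\|\varphi(t,\omega,x)-v^*(\theta_t\omega)\|\to0$ in $P_g$--probability as $t\to\infty$.

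c) On any probability space, let $\omega$ have law $P_g$, and let $v$ be a solution on $\R$ driven by $\omega$ such that the law of $v(t)$ does not depend on $t$. Then almost surely $v(t)=v^*(\theta_t\omega)$ for all $t$.
\end{theorem}
\begin{proof}
Write $\mathbf E$ for the expectation over $g$. The Cameron--Martin space of the law of $g$ is $\ell^2$, with scalar product $\eps^{-2}\langle\cdot,\cdot\rangle_{\ell^2}$. Let $k^N=k^{\{-N,\dots,N\}}$. For $|j|\le N$,
$$k_j^N=K(T_{N+1-j}+T_{N+1+j})\le2K\,T_{N+1-|j|}.$$
In particular $k_j^N\to0$ as $N\to\infty$, for each $j$. We shall apply Lemma \ref{gauss} to the families $(k^N)_{n\le N<2n}$.

Choose $a'>a$ such that $\beta:=8K^2a'^2/\eps^2<1$. Then $T_m\le a'm^{-1/2}$ for all but finitely many $m$. So for $n\le N\le N+d<2n$,
\begin{align*}
\eps^{-2}\langle k^N,k^{N+d}\rangle_{\ell^2}&\le\frac{8K^2}{\eps^2}\sum_{m=1}^{2n}T_mT_{m+d}\le C+\beta\sum_{m=1}^{2n}\frac1{\sqrt{m(m+d)}}\\
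&\le C+3\beta+\beta\log\frac{2n}{d+1},
\end{align*}
with $C$ independent of $n$, $N$ and $d$. In the last step, the terms with $m\le d$ contribute at most $2$, and the remaining terms are at most $1/m$. Since $\beta<1$,
$$\frac1{n^2}\sum_{n\le N,N'<2n}\exp\big(\eps^{-2}\langle k^N,k^{N'}\rangle_{\ell^2}\big)\le\frac{C'}n\sum_{d=0}^{n-1}\Big(\frac{2n}{d+1}\Big)^\beta$$
is bounded in $n$. Moreover, $\langle k^N,h\rangle_{\ell^2}\to0$ for every finitely supported $h$. Thus Lemma \ref{gauss} applies. Together with Proposition \ref{key} it gives, for every $i$,
$$\mathbf E\,\overline m_i(g)\le\lim_{n\to\infty}\frac1n\sum_{n\le N<2n}\mathbf E\,\underline m_i(g+k^N)=\mathbf E\,\underline m_i(g).$$
Now $\underline v\le\overline v$, and $\arctan$ is strictly increasing. It follows that for almost every $g$ we have $\underline v(\omega,0)=\overline v(\omega,0)$ for $P_g$--almost every $\omega$. Invariance of $P_g$ extends this to all rational times, and continuity extends it to all times. Hence $P_g(\Omega^*)=1$.

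Statement a) follows from Theorem \ref{ext}. Statement b) follows from a) and the invariance of $P_g$. For c), fix $\eta>0$ and choose $r$ such that $\|v(0)\|\le r$ with probability at least $1-\eta$. For each $t>0$ we then have $\|v(-t)\|\le r$ with the same probability, and on this event
$$\|v(0)-v^*(\omega)\|\le\sup_{\|x\|\le r}\|\varphi(t,\theta_{-t}\omega,x)-v^*(\omega)\| .$$
The right side tends to zero almost surely by a). As $\eta$ is arbitrary, $v(0)=v^*(\omega)$ almost surely. The same argument works at every rational time, and continuity completes the proof.
\end{proof}

\medskip

Lemma \ref{examples} turns this theorem into a statement about the concrete systems.

\begin{corollary}\label{cor}
Let $H\in(0,1)$ and $\eps>0$, and suppose that $\sum_{k\ge m}\nu_k=o(m^{-1/2})$. The conclusions of Theorem \ref{main} hold

a) for (\ref{diff}), and in particular for (\ref{model}), if $\nu_1>0$ and $\sigma\ne0$;

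b) for (\ref{sat}), in the coordinates $v$, if $\sigma_i\ne0$ for all $i$.
\end{corollary}

\begin{remark}\rm
For nearest neighbor coupling, the force may be as sparse as we like. Let $J\subset\Z$ be unbounded above and below. Let the $g_i$ be independent $N(0,\eps^2)$ variables for $i\in J$, and let $g_i=0$ otherwise. Take intervals $\Lambda_n\uparrow\Z$ with endpoints in $J$. Then $k^{\Lambda_n}$ is supported on the two endpoints, is bounded in $\ell^2$, and tends weakly to zero. Proposition \ref{key} and Lemma \ref{gauss} again give $P_g(\Omega^*)=1$ for almost every $g$.
\end{remark}

The noise cannot be omitted: for $\sigma=0$ the uncoupled drift $b_i(v)=v_i-v_i^3$ has infinitely many equilibria in $X$ for almost every $g$. The next example shows that the Gaussian force cannot be omitted either. Under {\bf(A1)}--{\bf(A4)}, it cannot even be replaced by a random force that is uniformly small.

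\begin{example}\label{ex}\rm
Let $S(r)=\max\{-1,\min\{r,1\}\}$ and
$$b_i(v)=-v_i+2S(v_{i+1}),\qquad\sigma_i=\frac\delta{1+|i|}.$$
Conditions {\bf(A1)}--{\bf(A4)} hold with $a=0$. We claim that for small $\delta>0$ we have $P_g(\Omega^*)<1$ whenever $\sup_i|g_i|\le1/5$.

Here $z_i=g_i+\sigma_iz_i^0$, where $z^0$ is built from $B^H$ alone. By (\ref{zbound}), for small $\delta$ the event
$$\Gamma=\{\sigma_i|z_i^0(t)|\le1/5\ \mbox{ for all }i\ge0\mbox{ and }t\in[-2i,0]\}$$
has positive probability. Put $s_n^n\equiv1$, and define recursively for $i<n$
$$v_i^n(t)=z_i(t)+2\int_{-\infty}^te^{-(t-r)}s^n_{i+1}(r)\,dr,\qquad s_i^n=S(v_i^n).$$
As $n\to\infty$, $v^n$ decreases to a tempered solution. On $\Gamma$, downward induction shows that $s_i^n=1$ on $[-2i,0]$ for $0\le i\le n$. Indeed, if this holds for $i+1$, then $v_i^n\ge-2/5+2(1-2e^{-2})>1$ on $[-2i,0]$. Hence $\overline v_0(\omega,0)\ge1$ on $\Gamma$. Starting from $s_n^n\equiv-1$ gives $\underline v_0(\omega,0)\le-1$ on $\Gamma$.
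\end{example}

\section{Exponential stability for strong noise}\label{s5}
We now show that strong noise leaves no exceptional force. Consider (\ref{diff}) with $\sigma_i\equiv\sigma$ and $F_i(r)=-\lambda r+f_i(r)$, where $f_i\in C^1$ and
$$|f_i|\le C_f,\qquad|f_i'|\le D_f,\qquad f_i'(r)\le\lambda/2\quad\mbox{for }|r|\ge R .$$
The constant $D_f$ may be much larger than $\lambda$, and the translation invariant equation is included. The proof uses local nondeterminism, in the spirit of \cite{Ber}.

\begin{theorem}\label{strong}
There is $\sigma_0$, depending only on $H,\lambda,(\nu_k),C_f,D_f,R$, with the following property. If $\sigma\ge\sigma_0$, then $P_g(\Omega^*)=1$ for every $g\in\mathcal G$. Moreover, for every $r>0$ there is $C_r$ such that for all $i\in\Z$ and $t\ge0$
$$\E_g\sup_{|x-v^*(\omega)|\le r\one}|\varphi_i(t,\omega,x)-v_i^*(\theta_t\omega)|\le C_re^{-\lambda t/4}.$$
\end{theorem}
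\begin{proof}
Let $(\mathcal Lw)_i=\sum_{j\ne i}\nu_{|i-j|}(w_j-w_i)$, and let $p_t=e^{t\mathcal L}$ be the associated Markov kernel. The Gaussian field
$$\zeta(t)=z(t)+\int_{-\infty}^te^{-\lambda(t-s)}p_{t-s}(\mathcal L+1-\lambda)z(s)\,ds$$
is the tempered solution of the equation with $f=0$. Let $u$ solve (\ref{diff}), and apply Lemma \ref{maxp} to $\pm(u-\zeta)-(C_f/\lambda+re^{-\lambda(t-s)})\one$. We find that
\begin{equation}\label{tube}
|u(s)-\zeta(s)|\le\Big(\frac{C_f}\lambda+r\Big)\one\ \ \Longrightarrow\ \ |u(t)-\zeta(t)|\le\Big(\frac{C_f}\lambda+re^{-\lambda(t-s)}\Big)\one
\end{equation}
for $t\ge s$. In the same way, tempered solutions satisfy $|u-\zeta|\le(C_f/\lambda)\one$.

Let $(\mathcal F_t)$ be the filtration of the Wiener processes in the moving average representations of the $B_j^H$ \cite[Section 7.2]{ST}. The field $\zeta$ is adapted to it. Given $\mathcal F_{t-\delta}$, the increment $B^H_j(t)-B^H_j(t-\delta)$ has standard deviation $c_H'\delta^H$ with $c_H'>0$. Let $d(\delta)$ be the standard deviation of $\zeta_j(t)$ given $\mathcal F_{t-\delta}$. It is deterministic, does not depend on $j$, $t$ or $g$, and is nondecreasing in $\delta$.

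Integrate the equation for $\zeta_j$ over $[t-\delta,t]$, subtract conditional expectations, and take $L^2$ norms. This gives
$$\sigma c_H'\delta^H\le\big(1+(2\bar\kappa+\lambda)\delta\big)\,d(\delta).$$
Put $c=C_f/\lambda+1$, and let $I_j(t)$ be the indicator of the event $|\zeta_j(t)|\le R+c$. Since the conditional law of $\zeta_j(t)$ is Gaussian,
\begin{equation}\label{small}
\E_g\big(I_j(t)\,|\,\mathcal F_{t-\delta}\big)\le q(\delta):=\frac C{\sigma\min\{\delta,1\}^H},
\end{equation}
with $C$ independent of $\sigma$ and $g$. As $H<1$, we can choose $\sigma_0$ such that $D_f\int_0^\infty e^{-\lambda\delta/4}q(\delta)\,d\delta\le1/2$ for $\sigma\ge\sigma_0$.

Let $w$ be the difference of the solutions starting from $\zeta(0)+c\one$ and $\zeta(0)-c\one$. By (\ref{tube}) both stay within $c$ of $\zeta$. Hence $0\le w\le2c\one$ and
$$\dot w_i\le(\mathcal Lw)_i-\tfrac\lambda2w_i+D_fI_i(t)w_i .$$
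Variation of constants gives
$$w_i(t)\le2ce^{-\lambda t/2}+D_f\int_0^te^{-\lambda(t-s)/2}\sum_jp_{t-s}(i,j)I_j(s)w_j(s)\,ds .$$
We iterate this inequality; the remainder tends to zero because $w$ is bounded. We then take expectations, applying (\ref{small}) to the indicators one at a time, starting with the latest. With $s_0=0$, the result is
\begin{align*}
\E_gw_i(t)&\le2ce^{-\lambda t/2}\sum_{n\ge0}D_f^n\int_{0<s_1<\dots<s_n<t}\ \prod_{l=1}^nq(s_l-s_{l-1})\,ds\\
&\le2ce^{-\lambda t/4}\sum_{n\ge0}\Big(D_f\int_0^\infty e^{-\lambda\delta/4}q(\delta)\,d\delta\Big)^n\le4ce^{-\lambda t/4}.
\end{align*}
The stationary difference $\overline v-\underline v$ is at most $w$, so it vanishes almost surely.

Finally, let $|x-v^*(\omega)|\le r\one$. By (\ref{tube}), the solution starting from $x$ stays within $C_f/\lambda+r$ of $\zeta$, and it is within $c$ of $\zeta$ at time $t_r=\lambda^{-1}\log^+r$. From then on, both this solution and $v^*(\theta_t\omega)$ lie between the solutions starting from $\zeta(t_r)\pm c\one$. The estimate for $w$, applied to $\theta_{t_r}\omega$, completes the proof.
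\end{proof}

\section{Appendix}
We prove here the two auxiliary results used above. The first is a maximum principle in the weighted norm.

\begin{lemma}\label{maxp}
Let $c\in\R$. Let $w:[s,t]\to\R^\Z$ have absolutely continuous coordinates, and suppose that $\sup_r\|w^+(r)\|<\infty$. Assume that for each $i$,
$$\dot w_i\le(\Lp w)_i+cw_i\quad\mbox{almost everywhere on }\{w_i>0\}.$$
Then $\|w^+(t)\|\le e^{(c+\lambda/2)(t-s)}\|w^+(s)\|$.
\end{lemma}
\begin{proof}
Multiplying $w(r)$ by $e^{-cr}$, we may assume that $c=0$. Put $m=\|w^+\|$ and $y_i=w_i^+/W_i$. Where $w_i>0$ we have
$$w_j-w_i\le m(W_j-W_i)+(m-y_i)W_i ,$$
so (\ref{weights}) gives $\dot y_i\le\frac\lambda2m+\bar\kappa(m-y_i)$. This also holds almost everywhere on $\{w_i\le0\}$, where $\dot y_i=0$. Multiply by $e^{\bar\kappa r}$, integrate, and take the supremum over $i$. For $s\le\tau\le t$ we obtain
$$e^{\bar\kappa\tau}m(\tau)\le e^{\bar\kappa s}m(s)+\Big(\bar\kappa+\frac\lambda2\Big)\int_s^\tau e^{\bar\kappa r}m(r)\,dr .$$
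Gronwall's lemma gives the claim.
\end{proof}

\medskip

For the second result, let $Y$ be a centered Gaussian process with separable Cameron--Martin space $\mathcal H$. We use three standard facts \cite[Chapters 3 and 14]{Jan}. For $h\in\mathcal H$, the law of $Y+h$ has a density $\mathcal E(h)$ with respect to the law of $Y$. These densities satisfy $\E[\mathcal E(h)\mathcal E(h')]=e^{\langle h,h'\rangle}$. They span a dense subspace of the square integrable functions of $Y$.

\begin{lemma}\label{gauss}
For each $n$, let $(h_{n,l})_{l\le N_n}$ be a finite family in $\mathcal H$. Suppose that
$$\sup_n\frac1{N_n^2}\sum_{l,l'}e^{\langle h_{n,l},h_{n,l'}\rangle}<\infty ,$$
and that $\max_l|\langle h_{n,l},h\rangle|\to0$ for all $h$ in a dense subset of $\mathcal H$. Then for every bounded measurable $\Phi$,
$$\lim_{n\to\infty}\frac1{N_n}\sum_l\E\,\Phi(Y+h_{n,l})=\E\,\Phi(Y).$$
In particular, $\E\,\Phi(Y+h_n)\to\E\,\Phi(Y)$ if $h_n\to0$ weakly in $\mathcal H$.
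\end{lemma}
\begin{proof}
The average on the left equals $\E[\Phi(Y)Z_n]$, where $Z_n=N_n^{-1}\sum_l\mathcal E(h_{n,l})$. The first hypothesis says that $(Z_n)$ is bounded in $L^2$. The second gives $\E[Z_n\mathcal E(h)]\to1=\E\,\mathcal E(h)$ for $h$ in a dense subset of $\mathcal H$. Since $h\mapsto\mathcal E(h)$ is continuous into $L^2$, these $\mathcal E(h)$ still span a dense subspace. Hence $Z_n\to1$ weakly in $L^2$.
\end{proof}

\end{document}
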